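# The exact range of four-fermion contributions to $A^{t\bar t}_{FB}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimension six contributions to the top quark forward-backward asymmetry are usually explored by sampling their coefficients. We determine exactly which parity-even top pair predictions the four-quark operators can produce at leading order, quadratic terms included. For the complete gauge invariant set with four light flavours, which has 104 real coefficients, the predictions form an explicit convex set. For the fourteen operators used in global fits, this set is described by two matrix inequalities and a new triangle inequality between the up and down channels. As a result, the profile $\chi^2$ of the colour-octet coefficients is convex, and a path of non-increasing $\chi^2$ leads from every point to the best fit. Ten of the fourteen operators are necessary and sufficient to produce every prediction. We also obtain in closed form the smallest high-mass cross section compatible with a given asymmetry, for arbitrary parton densities.

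## I. Introduction

The final CDF and D0 combination for the forward-backward asymmetry in top pair production is [1]

$$A^{t\bar t}_{FB}=0.128\pm0.025 , \tag{1}$$

while the Standard Model (SM), with next-to-next-to-leading order QCD and electroweak corrections, gives [2]

$$A^{t\bar t,\rm SM}_{FB}=0.095\pm0.007 . \tag{2}$$

The discrepancy of 2011, which reached 3.4 standard deviations at high invariant mass [3], has largely gone away. The asymmetry is now used to constrain the chirality of four-fermion (4F) operators. For this purpose one needs to know which asymmetries and cross sections the operators can produce together.

Biswal *et al.* [4] addressed this question with a Markov Chain Monte Carlo fit. They found that flavour changing neutral current (FCNC) operators improve the fit only at values in conflict with other data. For their twelve up-quark 4F operators, the observables depend on six combinations of coefficients. They concluded that only a few colour-octet operators matter, and that the asymmetry is in tension with the cross section.

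There have been many related studies. The interference with QCD was analysed in [5, 6], and the complete 4F basis was given in [7]. Delaunay *et al.* [8] described the non-interfering operators by a radius and an angle, dropping a term proportional to $m_t^2$. Their scan showed that a large asymmetry implies an enhanced high-mass tail, as did the scans over mediators in [9]. Current fits use a fourteen-operator basis [10] at next-to-leading order (NLO) [11, 12]. The closest analytic work is that of Brivio *et al.* [11]. They showed that five combinations per flavour enter at leading order, and that quadratic terms close the flat directions into circles.

To our knowledge, the range of these combinations under the constraints of gauge invariance has not been determined. We find it here for the complete 4F basis and derive its consequences for any data set. Replacing a matrix $WW^\dagger$ by a positive matrix is a standard device in optimization [13], and so is studying a nonconvex problem by lifting paths from a convex one [14]. The additional difficulty here is that $SU(2)_L$ ties together entries of the matrices $W$ of different channels.

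Section II introduces the operators and observables. Section III gives the range and its consequences for fits. Section IV contains sharp bounds on the asymmetry, and Section V our conclusions.

## II. The effective operator approach

We square the tree amplitude with one operator insertion and keep all terms, as in [4]. Light quarks are massless, and $s$-channel photon and $Z$ exchange is neglected. Higher orders enter through $k$-factors that may depend on the bin and on the initial flavours, but not on the operator. We include the four lightest quarks and neglect their mixing with the third generation.

Gluon fusion adds a constant to each observable. In Section III the QCD amplitude may also include a top chromomagnetic moment of any fixed value. FCNC operators require two insertions and are not considered.

### A. Four-fermion operators

Let $U$ and $D$ collect the two light up-type and down-type quarks. Absorbing $1/\Lambda^2$ into the coefficients, the vector operators are

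$$
{\cal L}_V=g_s^2\sum_{q=U,D}\ \sum_{A,B=L,R}\Big[(\bar q_A\gamma_\mu T^aC^{q,8}_{AB}q_A)(\bar t_B\gamma^\mu T^at_B)+(\bar q_A\gamma_\mu C^{q,1}_{AB}q_A)(\bar t_B\gamma^\mu t_B)\Big], \tag{3}
$$

where each $C$ is a Hermitian $2\times2$ flavour matrix. Gauge invariance imposes one relation for each colour structure (see Tables 3 and 4 of [7]):

$$C^{D}_{LR}=V_C^\dagger\, C^{U}_{LR}\,V_C , \tag{4}$$

with $V_C$ the Cabibbo matrix. This leaves 56 real coefficients. We denote by $P$ the eight that appear in Eq. (4).

The remaining operators, which we call scalar, annihilate a quark and an antiquark of equal helicity. For each ordered pair of generations there is one up-type structure, $(\bar u_L\gamma_\mu t_L)(\bar t_R\gamma^\mu u_R)$. There are two down-type structures, $(\bar d_Ld_R)(\bar t_Lt_R)$ and $(\bar d_Lt_R)(\bar t_Ld_R)$. Each has two colour contractions with independent complex coefficients [7]. This adds $16+32$ real coefficients, for a total of 104.

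We will refer to two smaller sets.

- The **twelve-operator set** of [4] keeps only the $u\bar u$ channel, so Eq. (4) plays no role. It has eight vector coefficients and the up-type scalar coefficients $N^{1,8}_{LR}=(N^{1,8}_{RL})^*$.
- The **fourteen-operator set** of [10, 11] has no scalar operators, and its flavour matrices are proportional to the identity.

### B. Observables

We call an observable *even* if it is linear in the $t\bar t$ production density matrix and invariant under reflection in a plane containing the beam. Binned cross sections, forward and backward yields, and unnormalized parity-even spin correlations are even. The longitudinal top polarization is not.

For given initial flavours, define

$$
x=\begin{pmatrix}C^8_{LL}\\C^8_{LR}\end{pmatrix},\quad
y=\begin{pmatrix}C^8_{RR}\\C^8_{RL}\end{pmatrix},\quad
\xi=\frac{3}{\sqrt2}\begin{pmatrix}C^1_{LL}\\C^1_{LR}\end{pmatrix},\quad
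\eta=\frac{3}{\sqrt2}\begin{pmatrix}C^1_{RR}\\C^1_{RL}\end{pmatrix}. \tag{5}
$$

Different initial flavours and helicities do not interfere. Neither do colour singlets and octets, whose colour sums are 9 and 2. A left-handed quark therefore contributes $p(x)+p_2(\xi)$ to an even observable, where $p$ is a quadratic polynomial and $p_2$ is its quadratic part.

The reflection reverses all helicities and preserves the QCD amplitude. A right-handed quark thus contributes $p(y)+p_2(\eta)$, with the same $p$. The sum is an affine function of

$$c=\tfrac12(x+y),\qquad Q=\tfrac12\big(xx^\dagger+yy^\dagger+\xi\xi^\dagger+\eta\eta^\dagger\big). \tag{6}$$

For unequal flavours there is no QCD amplitude, and we set $c=0$ instead. The charge-conjugate channel then depends on $Q^*$.

For the scalar operators we also set $c=0$. We arrange their coefficients in a matrix $W$, with one row per Lorentz structure and one column per orthonormal colour structure. Observables depend linearly on $Q=WW^\dagger$.

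The coefficients thus fall into blocks, each with

$$S\equiv Q-cc^T=WW^\dagger . \tag{7}$$

| Block | Number | $W$ |
|---|---|---|
| vector, equal flavours | 4 | real $2\times3$: $(x-c,\ \xi/\sqrt2,\ \eta/\sqrt2)$ |
| vector, unequal flavours | 2 | complex $2\times4$: $(x,\ \xi,\ y,\ \eta)/\sqrt2$ |
| scalar, down-type | 4 | complex $2\times2$ |
| scalar, up-type | 4 | complex $1\times2$ |

We call the list $\mu$ of all the $c$ and $Q$ the *moments*. Every even observable is an affine function of $\mu$.

Write the first row of $W$ as $r$ and the second as $w=(\ell,f)$. In a vector block, $\ell$ consists of the first two entries, which are linear in $P$ and $c$. For equal flavours,

$$\ell=\big(C^8_{LR}-c_2,\ \tfrac32C^1_{LR}\big). \tag{8}$$

In a scalar block $\ell$ is empty, and a block with one row has only $w$. The quantities $P$, $c$, $r$ and $f$ are independent coordinates on the space of coefficients.

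The six combinations of [4] are $C_{1,2}=2c_{1,2}$, $C_{12}=2Q_{11}$, $C_{22}=2Q_{22}$, $C_3=2Q_{12}$, and $C_4=\sum_{A\ne B}\big(|N^1_{AB}|^2+\frac29|N^8_{AB}|^2\big)$.

## III. Results

### A. Parameter reconstruction method

Our tool is the following inversion of Eq. (7).

**Lemma.** *Let $W$ have at least two columns, and let $f$ have at least one entry. For fixed $\ell$, the matrix $S=WW^\dagger$ takes exactly the values*

$$S\succeq0,\qquad S_{22}\ge|\ell|^2 . \tag{9}$$

*In every block of the table, the rows $r$ compatible with given $S$ and $w$ form a path-connected set.*

*Proof.* The conditions are clearly necessary. If they hold and $S_{22}>0$, the general solution is

$$f=\sqrt{S_{22}-|\ell|^2}\;\hat f,\qquad r=\frac{S_{12}}{S_{22}}\,w+\sqrt{\frac{\det S}{S_{22}}}\;\hat n , \tag{10}$$

where $\hat f$ is any unit vector and $\hat n$ is any unit vector orthogonal to $w$. If $S_{22}=0$, then $w=0$ and $S_{12}=0$, and $r$ is any vector of length $\sqrt{S_{11}}$. In the table, $W$ is either real with three columns or complex with at least two. The allowed $r$ therefore form a point or a sphere of dimension at least one. ∎

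### B. Range of the four-fermion operators

**Result 1.** *A list of moments is produced by some choice of coefficients if and only if there is a $P$ for which Eq. (9) holds in every block. The set $K$ of such lists is convex.*

*Proof.* Once $P$ and the $c$ are fixed, the blocks are independent, and the Lemma gives the first statement. The conditions (9) can be written as

$$\begin{pmatrix}1&c^T\\ c&Q\end{pmatrix}\succeq0,\qquad Q_{22}\ge c_2^2+|\ell|^2 . \tag{11}$$

The first is a linear matrix inequality. The second bounds a convex function by a linear one, because $\ell$ is linear in $(P,c)$. They define a convex set $\hat K$ of pairs $(P,\mu)$, and $K$ is its projection. ∎

The same proof applies to the two smaller sets, where $P$ can be eliminated. For the twelve operators one can choose $\ell=0$, and the exact range is $C_4\ge0$ together with

$$2C_{12}\ge C_1^2,\qquad 2C_{22}\ge C_2^2,\qquad (2C_{12}-C_1^2)(2C_{22}-C_2^2)\ge(2C_3-C_1C_2)^2 . \tag{12}$$

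For the fourteen operators, Eq. (9) is weakest at $C^1_{LR}=0$. It then requires the common coefficient $C^8_{LR}$ to lie within $\sqrt{S^q_{22}}$ of $c_2^q$, for both $q=u$ and $q=d$. These two intervals overlap precisely when

$$\big|C_2^u-C_2^d\big|\le\sqrt{2C^u_{22}-(C_2^u)^2}+\sqrt{2C^d_{22}-(C_2^d)^2}. \tag{13}$$

Equation (12) for each flavour and Eq. (13) are the complete set of constraints on the ten moments.

The triangle inequality (13) does not follow from Eq. (12). A purely axial octet interaction of up quarks alone has $S^u=S^d=0$ and $C_2^u\neq C_2^d=0$, so it satisfies Eq. (12) and violates Eq. (13). The inequality therefore tests the $SU(2)_L$ relation (4) without any spin measurement, provided the two flavours can be separated through their parton luminosities.

### C. Best fit

Let $F$ be any convex function of the moments. Examples are a $\chi^2$ of even observables with fixed covariance, and $-2\ln L$ for Poisson counts. An asymmetry is included through its forward and backward yields. As a function of the coefficients, such a $\chi^2$ is quartic and in general not convex.

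We call two points *mirror images* if they differ by $\eta\to-\eta$ in some of the equal-flavour blocks. They have the same moments. We call a point *regular* if no block has $w=0$ and $r\ne0$. In the fourteen-operator set, irregular points have codimension three.

**Result 2.**

*(a) After profiling over the singlet and scalar coefficients, $F$ is a convex function of the octet vector coefficients.*

*(b) Each region $F\le F_0$ is path-connected up to mirror images. If a global minimum exists, every point is joined to one by a path on which $F$ does not increase.*

*(c) Every regular local minimum is global. For the twelve operators, every local minimum is global.*

*Proof of (a).* Fix the octets and set $C^1_{LR}=0$. By the Lemma, applied to the two columns $(\xi,\eta)$, the matrix $\xi\xi^\dagger+\eta\eta^\dagger$ can still be any positive semidefinite matrix. The attainable moments are therefore exactly those with

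$$Q\succeq\tfrac12(xx^\dagger+yy^\dagger) \tag{14}$$

in the vector blocks and $Q\succeq0$ in the scalar blocks. This condition is jointly convex in $(x,y,Q)$, and Eq. (4) is linear. The infimum over $Q$ of a jointly convex function is convex in the remaining variables.

*Proof of (b).* Take two points $C$ and $C'$. Let $(P(\tau),\mu(\tau))$, $0\le\tau\le1$, be the straight segment joining their images in $\hat K$. We lift it to the coefficients, one block at a time, using Eq. (10). Keep $\hat f$ fixed along the initial $f$, or choose it arbitrarily if that vanishes. Then $w(\tau)$ is continuous.

The function $S_{22}(\tau)=Q_{22}-c_2^2$ is concave and non-negative. It either vanishes identically or is positive for $0<\tau<1$. In the first case, we keep the direction of $r$ fixed and give it length $\sqrt{S_{11}}$.

In the second case, consider $w/|w|$, $S_{12}/\sqrt{S_{22}}$ and $\sqrt{\det S/S_{22}}$. They are bounded semialgebraic functions of $\tau$, so they have limits at both ends. The vector $\hat n$ can be carried continuously along the path, orthogonal to $w/|w|$, from any initial choice. Hence $r(\tau)$ is continuous on $[0,1]$.

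The start of this path has the same $w$ and $S$ as $C$. By the Lemma, the two can be joined at constant moments. At the other end, we align $f$ with that of $C'$ by a unitary transformation of the columns that contain $f$. This is a continuous rotation in a complex block and a sign in a real one. We then join the rows $r$ as before.

We have thus connected $C$ to $C'$, or to a mirror image of $C'$, while the moments move along a straight segment. On that segment

$$F(\tau)\le(1-\tau)F(C)+\tau F(C'), \tag{15}$$

which proves the first claim. If $C'$ is a global minimum, the convex function $F(\tau)$ is smallest at $\tau=1$, so it is non-increasing.

*Proof of (c).* At a regular point, the initial step at constant moments is unnecessary. In a block with $w(0)\ne0$, we choose $\hat n(0)$ to reproduce the initial $r$. In a block with $W(0)=0$, the row $r(\tau)$ tends to zero automatically. If $F(C')<F(C)$, Eq. (15) then gives lower values arbitrarily close to $C$.

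For the twelve operators no entries are tied. Write $W(0)=S(0)^{1/2}O$, with $O$ having orthonormal rows. Then $W(\tau)=S(\tau)^{1/2}O$ lifts the segment from any starting point. ∎

The best fit is therefore the solution of a convex program on $\hat K$. By (a), every profiled confidence region for octet coefficients is convex. Rings such as those described in [11] cannot survive profiling over the singlets at this order.

Smaller sets of operators need not behave in this way. With only the vector-vector octet coefficient $c_V$, the cross section at partonic energy squared $\hat s$ is proportional to $(1+\hat sc_V)^2$. Data that agree with the SM precisely at $\hat s_1$, and loosely at another energy, give a false minimum near $c_V=-2/\hat s_1$. Result 2 shows that the other operators open a way down from it.

### D. Number of operators

**Result 3.** *Every prediction of the twelve operators can be obtained with six non-zero coefficients, and every prediction of the fourteen with ten. Neither number can be lowered. Colour singlets with left-handed light quarks are never needed.*

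*Proof.* In the twelve-operator set, take $\xi=0$ and

$$x-c=\frac{1}{\sqrt{S_{22}}}\begin{pmatrix}S_{12}\\S_{22}\end{pmatrix},\qquad \eta=\sqrt{\frac{2\det S}{S_{22}}}\begin{pmatrix}1\\0\end{pmatrix}. \tag{16}$$

If $S_{22}=0$, take $x-c=(\sqrt{S_{11}},0)^T$ and $\eta=0$ instead. This uses the four octets and $C^1_{RR}$. One real $N$ coefficient supplies $C_4$.

In the fourteen-operator set, take $C^1_{LR}=0$ and place $C^8_{LR}$ at an endpoint of the overlap that led to Eq. (13). Then $f=0$, that is $C^1_{RL}=0$, for at least one flavour. For both flavours the middle entry of $w$ vanishes, and we can choose $r$ with vanishing middle entry as well. This sets both $C^1_{LL}$ to zero. What remains is seven octets, two $C^1_{RR}$ and one $C^1_{RL}$.

The sets $K$ have non-empty interior in six and ten dimensions, respectively. Finitely many polynomial images of spaces of lower dimension cannot cover them. ∎

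This accounts for the preference for octets found in [4]. If $\det S=0$ at the twelve-operator best fit, Eq. (16) reproduces it without the vector singlets. If $\det S>0$, none of the inequalities (12) is active. These singlets are thus needed only when the fit is already as good as one in which the five combinations in Eq. (12) are unconstrained.

### E. Likelihood distributions

Bayesian fits with quadratic terms are known to show volume effects [15]. For flat priors we can compute them exactly. In a real block, use spherical coordinates for $w$ and cylindrical coordinates about $w$ for $r$. Integrating over the angles gives

$$d^3w\,d^3r\;\to\;\big(2\pi\sqrt{S_{22}}\,dS_{22}\big)\,\frac{\pi\,dS_{12}\,dS_{11}}{\sqrt{S_{22}}}=2\pi^2\,dS_{11}\,dS_{12}\,dS_{22}. \tag{17}$$

The four real $N$ coefficients give $C_4\,dC_4$. The twelve-operator posterior on $K$ is therefore proportional to $C_4\,e^{-F/2}$, which is log-concave.

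The distributions of $C_{12}$ and $C_{22}$ were found in [4] to peak away from zero. Each is a sum of four squares, so its marginal density vanishes at the origin even for data equal to the SM prediction. Such a peak is not by itself evidence for new physics.

For the fourteen operators, let $b_q=\sqrt{S^q_{22}}$ and $\delta=|c_2^u-c_2^d|$. Before Eq. (4) is imposed, each $w_q$ is uniform on a sphere of radius $b_q$. The difference $w_u-w_d$, of length $\varrho$, then has density $1/(8\pi b_ub_d\varrho)$ in the shell $|b_u-b_d|<\varrho<b_u+b_d$. Equation (4) fixes its first two components to $(\pm\delta,0)$. Integrating over the third gives the prior density on $K$:

$$\omega\propto\frac1{b_ub_d}\left[\operatorname{arccosh}\frac{b_u+b_d}{\delta}-\operatorname{arccosh}\max\Big(1,\frac{|b_u-b_d|}{\delta}\Big)\right]. \tag{18}$$

## IV. Bounds on the effective operators

We now quantify the tension between asymmetry and cross section for the twelve- and fourteen-operator sets, with no chromomagnetic moment. For one flavour, define

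$$c_{V,A}=\tfrac12(c_1\pm c_2),\qquad Q_{VV,AA}=\tfrac14(Q_{11}+Q_{22}\pm2Q_{12}),\qquad Q_{VA}=\tfrac14(Q_{11}-Q_{22}).$$

Let $\beta^2=1-4m_t^2/\hat s$, and let $z$ be the cosine of the angle between the incoming quark and the top. The known partonic cross section [7, 11] reads

$$
\begin{aligned}
\frac{d\hat\sigma}{dz}=\frac{\pi\alpha_s^2\beta}{9\hat s}\Big[&(2-\beta^2+\beta^2z^2)(1+2\hat sc_V+\hat s^2Q_{VV})+\beta^2(1+z^2)\,\hat s^2Q_{AA}\\
&+4\beta z\,(\hat sc_A+\hat s^2Q_{VA})+\tfrac94(1+\beta^2)\,\hat s^2C_4\Big].
\end{aligned} \tag{19}
$$

After integration over either hemisphere, $C_4$ is equivalent to adding $\frac98C_4$ to $Q_{VV}$ and $\frac94C_4$ to $Q_{AA}$. These shifts preserve $S\succeq0$, and we absorb them.

By Eq. (11), there are real vectors $e,v,a$ with $|e|=1$, $c_V=e\cdot v$, $c_A=e\cdot a$, $Q_{VV}=|v|^2$, $Q_{AA}=|a|^2$ and $Q_{VA}=v\cdot a$. The total rate and the forward minus backward rate, both divided by the QCD rate, are then

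$$R(\hat s)=|e+\hat sv|^2+\rho\,\hat s^2|a|^2,\qquad \Delta(\hat s)=\gamma\,\hat s\;a\cdot(e+\hat sv), \tag{20}$$

where $\rho=2\beta^2/(3-\beta^2)$ and $\gamma=3\beta/(3-\beta^2)$. The function $\rho$ increases with $\hat s$. The SM asymmetry, which is of higher order, is not included in $\Delta$.

The mass spectrum fixes $c_V$, $Q_{VV}$ and $Q_{AA}$. For any mass window, let $h_j=\int d\sigma_0\,\gamma\hat s^{\,j}$, where $d\sigma_0$ is the QCD distribution for this flavour.

**Result 4.** *For one flavour with a given mass spectrum, the attainable values of $\sigma_F-\sigma_B$ are exactly those with*

$$(\sigma_F-\sigma_B)^2\le Q_{AA}\,\big(h_1^2+2h_1h_2\,c_V+h_2^2\,Q_{VV}\big). \tag{21}$$

*All of them are reached with octet operators alone.*

*Proof.* We have $\sigma_F-\sigma_B=a\cdot(h_1e+h_2v)$, so Eq. (21) is the Cauchy–Schwarz inequality. Rotating $a$ in a plane containing $e$ and $v$ gives every allowed value without changing the spectrum. For coplanar vectors $\det S=0$, and Eq. (16) needs no singlet. ∎

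The parton densities can be removed altogether. Consider the $q\bar q$ events in any window with $\hat s\le\hat s_0$. Let $R_0$ be their rate relative to QCD and $A_0$ their asymmetry. For $\hat s>\hat s_0$, define

$$A_{\max}=\frac{3}{\sqrt{8(3-\beta_0^2)}},\qquad \sin2\varphi=\frac{|A_0|}{A_{\max}},\qquad \lambda=\frac{\hat s}{\hat s_0},\qquad \kappa^2=\frac{\rho(\hat s)}{\rho(\hat s_0)}, \tag{22}$$

with $0\le\varphi\le\pi/4$. A subscript 0 on $\beta$, $\rho$ or $\gamma$ denotes its value at $\hat s_0$.

**Result 5.** *For any parton densities, $|A_0|\le A_{\max}$ and*

$$\max\{1,R_u(\hat s),R_d(\hat s)\}\ \ge\ T\equiv\big(1-\lambda+\lambda\sqrt{R_0}\cos\varphi\big)^2+\kappa^2\lambda^2R_0\sin^2\varphi . \tag{23}$$

*For one flavour at the single energy $\hat s_0$, one has $R(\hat s)\ge T$. Two octet operators attain this bound at all $\hat s>\hat s_0$ simultaneously.*

*Proof.* We begin with one flavour at $\hat s_0$. By Eq. (20), there is a $\psi\in[0,\pi/2]$ with

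$$|e+\hat s_0v|=\sqrt{R_0}\cos\psi,\qquad \hat s_0|a|=\sqrt{R_0/\rho_0}\,\sin\psi .$$

Since $\gamma_0/(2\sqrt{\rho_0})=A_{\max}$, the Cauchy–Schwarz inequality gives $|A_0|\le A_{\max}\sin2\psi$. Hence $\psi\ge\varphi$.

Next, write $e+\hat sv=\lambda(e+\hat s_0v)-(\lambda-1)e$. The triangle inequality gives

$$R(\hat s)\ge(\lambda-1)^2-2\lambda(\lambda-1)\sqrt{R_0}\cos\psi+\lambda^2R_0\big[1+(\kappa^2-1)\sin^2\psi\big]. \tag{24}$$

The right side increases with $\psi$ and with $\kappa$, and it equals $T$ at $\psi=\varphi$. Equality holds for $S=0$ and

$$c_V=\frac{\sqrt{R_0}\cos\varphi-1}{\hat s_0},\qquad c_A=\pm\frac{\sqrt{R_0/\rho_0}\,\sin\varphi}{\hat s_0}. \tag{25}$$

Thus $T$ is the minimum of a linear function on a convex set, at fixed values of the linear functions $R_0$ and $\Delta_0=R_0A_0$. It is therefore convex in $(R_0,\Delta_0)$.

Now take one flavour at an energy $\hat s'\le\hat s_0$, with rate $R'$ and difference $\Delta'$. The bound just proved applies with parameters $\lambda',\kappa',\varphi'$ evaluated at $\hat s'$. None of these is smaller than the corresponding parameter evaluated at $\hat s_0$ with the same $R'$ and $\Delta'$. Lowering $\kappa'$ and $\varphi'$ can only lower the bound. As a function of $\lambda$, $T$ is convex and equals 1 at $\lambda=0$. Lowering $\lambda'$ therefore cannot raise it above the larger of 1 and its previous value. It follows that

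$$T(R',\Delta')\le\max\{1,R(\hat s)\},$$

with $T$ now evaluated at $\hat s_0$.

Finally, the pair $(R_0,\Delta_0)$ of the window is the average of $(R',\Delta')$ over energies and flavours, with the QCD weights. Averaging preserves $|\Delta'|\le A_{\max}R'$, and Jensen's inequality gives Eq. (23). ∎

Uncertainty about the quark direction only dilutes $|\Delta'|$, so Eq. (23) also holds for the diluted asymmetry. The solution (25) can be used for both flavours, consistently with Eq. (4). When $T>1$, the bound therefore cannot be improved without information on the parton densities. The scan of [8] found its smallest tail with just these two operators. Result 5 proves this property at fixed energy, with the full top mass dependence.

As an example, take $m_t=172.5$ GeV, a window below 700 GeV, $R_0=1$ and $\sqrt{\hat s}=2$ TeV. Then $A_{\max}=0.708$, $\lambda=8.16$ and $\kappa^2=1.416$. An asymmetry $A_0=0.1$ gives $T=1.43$, and $A_0=0.3$ gives $T=5.1$. If the effective theory holds at 2 TeV, at least one $q\bar q$ channel must be enhanced there by this factor.

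## V. Discussion and conclusions

We have determined exactly the set of predictions explored numerically in [4], and have extended it from twelve coefficients to the complete set of 104. Our conclusions are as follows.

- The even predictions form a convex set, given by Eq. (11).
- For the fourteen operators of global fits, the only constraints are Eqs. (12) and (13). The second is a consequence of $SU(2)_L$.
- Profiled confidence regions for the octet coefficients are convex, and no barrier separates any point from the best fit.
- Six of the twelve operators, or ten of the fourteen, reproduce every prediction, and fewer do not.
- The volume effects of flat priors are given by Eqs. (17) and (18).
- The tension between asymmetry and cross section is described by the sharp bounds (21) and (23).

These statements hold in the approximation of Section II, and we have not performed a new numerical fit. Polarization measurements, electroweak interference, dimension eight terms and operator-dependent NLO corrections depend on more than our moments, so convexity need not survive their inclusion.

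Result 2 still limits the effect of such corrections on a Gaussian fit. Suppose that they shift the predictions by at most $\epsilon$, in the norm defined by the covariance, along the descending path of Result 2(b). The corrected $\sqrt{\chi^2}$ then stays within $\epsilon$ of a non-increasing function. Any barrier that the corrections create on that path has height at most $2\epsilon$. Evaluating $\epsilon$ for present data requires the NLO predictions and is left open.
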